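# Sharp threshold for scars in parametrically excited surface waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the onset of Faraday waves in a container with dissipative side walls, within the linear amplitude equation. For weak wall loss, and for a class of containers that includes every stadium, we prove a two-term short-wavelength formula for the threshold, with explicit constants. The Lyapunov exponent $\lambda$ does not add $\lambda/2$ to the damping, as it does in the accepted formula. It enters the squared threshold through a term proportional to $(\pi\lambda/\ln kL)^2$. In the limit, the critical pattern places all of its intensity on one unstable periodic orbit.

---

Waves in a chaotic cavity often show enhanced intensity along short periodic rays [1]. In an undriven, lossless cavity such a "scar" is usually a small addition to a random background. Faraday waves behave differently. In a vibrated stadium, Kudrolli, Abraham and Gollub found that a few strong scars account for most of the patterns at onset [2].

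Agam and Altshuler [3] explained this by assigning to each orbit $p$ the pumping threshold

$$h_p=\gamma_b+\gamma_p+\lambda_p/2. \tag{1}$$

Here $\gamma_b$ and $\gamma_p$ are the bulk and wall dissipation rates, and $\lambda_p$ is the Lyapunov exponent. Their derivation treats a scar as a single damped mode and does not control the error. We know of no later refinement of (1). Subsequent work on condensates studied nonlinear selection, and argued that scars of isolated orbits disappear there at short wavelengths [4].

Related results exist without pumping. Vergini and Schneider [5], and rigorously Eswarathasan and Nonnenmacher [6], built states on an unstable orbit with frequency width close to $\pi\lambda_p/\ln kL$, where $k$ is the wave number and $L$ the system size. Logarithmic bounds in the opposite direction are known with unspecified constants [7]. For absorbing walls, the norm of the Green function is known in order of magnitude [8]. Galkowski, Spence and Wunsch obtained its sharp constant for open systems without trapped rays, from a one-dimensional problem along the rays [9].

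This Letter replaces (1) by a law whose constants are proved to be sharp:

$$h_c^2=\gamma_b^2+q_p^2+\frac{1+o(1)}{m_p}\left(\frac{\pi\lambda_p}{\ln kL}\right)^2. \tag{2}$$

The numbers $q_p$ and $m_p$ come from a one-dimensional problem on the orbit, and $\gamma_b^2+q_p^2<(\gamma_b+\gamma_p)^2$. There are three results. I. The threshold obeys an exact variational principle. II. Every unstable non-grazing orbit bounds it from above by (2). III. For stadium-like containers with weak wall loss, equality holds for the orbit along the diameter, and the random background vanishes at onset.

We start from the linear amplitude equation of Ref. [3]. We pass to the frame rotating at half the driving frequency, $\omega$, and linearize the dispersion in the squared wave number about its resonant value $k^2$. In units where the group velocity is $v=1$,

$$\partial_t a=-Ka+h\bar a,\qquad K=\gamma_b+P,\qquad P=\tfrac{ik}{2}(\mathbf D^2-1),\qquad \mathbf D=-\tfrac ik\nabla. \tag{3}$$

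The wall is a fixed closed $C^{1,1}$ curve, and $k\to\infty$. Wall dissipation is imposed by

$$D_na=Ba,\qquad B=\beta(1+S^2),\qquad S=\varsigma(D_\parallel). \tag{4}$$

Here $\beta>0$, and $n,\parallel$ denote outward normal and tangential components. The real function $\varsigma$ is smooth, odd and compactly supported, with $\varsigma(\xi)=\xi$ for $|\xi|\le1$. A wave incident at angle $\theta$ is reflected with amplitude

$$\rho(\theta)=\frac{\cos\theta-\beta(1+\sin^2\theta)}{\cos\theta+\beta(1+\sin^2\theta)}. \tag{5}$$

An orbit of period $t_p$, with $\rho_j=\rho(\theta_j)>0$ at its reflections, therefore has the wall dissipation rate

$$\gamma_p=-\frac1{t_p}\sum_j\ln\rho_j=\frac{4\beta}{t_p}\sum_j\frac{1-\frac12\cos^2\theta_j}{\cos\theta_j}+O(\beta^3).$$

This is the wall law of Ref. [3] when $4\beta v=(2\nu\omega)^{1/2}$, with $\nu$ the viscosity. All our results concern the model (3), (4).

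The operator $K$ acts on $H^2$ functions obeying (4). It has compact resolvent, and its adjoint $K^*$ is its complex conjugate. Inner products are antilinear on the left, and the subscript $\partial$ refers to the wall. Green's formula gives $2\,\mathrm{Re}\langle u,Pu\rangle=\langle u,Bu\rangle_\partial\ge0$, so that

$$Q[u]\equiv\|Ku\|^2-\gamma_b^2\|u\|^2=\|Pu\|^2+\gamma_b\langle u,Bu\rangle_\partial. \tag{6}$$

**Result I.** *Growing modes exist if and only if $h>h_c$, where*

$$h_c^2=\gamma_b^2+\min_{\|u\|=1}Q[u]. \tag{7}$$

*Their growth rates are real, and each normalized growing mode has $Q[u]<h^2-\gamma_b^2$.*

To see this, insert $a=ue^{\sigma t}+\bar we^{\bar\sigma t}$ in (3). Then $(K+\sigma)u=hw$ and $(K^*+\sigma)w=hu$, whence

$$2i\,\mathrm{Im}\,\sigma\,\langle w,u\rangle=h(\|w\|^2-\|u\|^2).$$

If $\mathrm{Re}\,\sigma>0$, then $h\,\mathrm{Re}\langle w,u\rangle=\mathrm{Re}\langle(K+\sigma)u,u\rangle>0$, so $\sigma$ is real. The mode thus satisfies $(K+\sigma)a=h\bar a$, and $h\|a\|=\|(K+\sigma)a\|>\|Ka\|$.

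Conversely, the smallest singular value of $K+\sigma$ is continuous in $\sigma$, equals $h_c$ at $\sigma=0$, and tends to infinity. It reaches any $h>h_c$ at some $\sigma>0$. Its singular vectors $(u,w)$, or $(iu,iw)$, then give a nonzero growing mode. This proves Result I. The link between singular values and antilinear eigenvalue problems is known from Ref. [10]. We call the minimizers in (7) critical patterns.

Thus the threshold is a singular value of $K$, whereas (1) was obtained from a complex eigenfrequency. These need not agree, because wall loss makes $K$ non-normal.

The counterpart of (6) on a periodic orbit involves an amplitude $\phi(t)$ that jumps at the reflection times, $\phi(t_j^+)=\rho_j\phi(t_j^-)$. Set

$$Q_p[\phi]=\int\dot\phi^2dt+\gamma_b\sum_j(1-\rho_j^2)\phi(t_j^-)^2.$$

Let $q_p^2$ be the minimum of $Q_p[\phi]/\int\phi^2$ for periodic $\phi$, taken over one period. A minimizer $\psi\ge0$ obeys

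$$\ddot\psi=-q_p^2\psi,\qquad(\dot\psi+\gamma_b\psi)(t_j^-)=\rho_j\,(\dot\psi+\gamma_b\psi)(t_j^+). \tag{8}$$

It has no zero, since it would change sign there. With $\langle\cdot\rangle_p$ the average over a period, define

$$m_p=\langle\psi^2\rangle_p\langle\psi^{-2}\rangle_p\ge1.$$

The trial function with $\dot\phi=\gamma_p\phi$ is periodic, has quotient $\gamma_p^2+2\gamma_b\gamma_p$, and violates (8). Hence $\gamma_b^2+q_p^2<(\gamma_b+\gamma_p)^2$. For continuous $G$, either periodic or compactly supported, integration by parts with (8) gives

$$Q_p[\psi G]=q_p^2\int\psi^2G^2dt+\int\psi^2\dot G^2dt. \tag{9}$$

**Result II.** *Let $p$ be a primitive periodic orbit with $\lambda_p>0$ that meets smooth parts of the wall at non-grazing angles. The parameters $\beta,\gamma_b$ may depend on $k$, provided $\beta\gamma_b$ stays bounded and all $\rho_j$ stay above a positive constant. Then*

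$$h_c^2\le\gamma_b^2+q_p^2+\frac{1+o(1)}{m_p}\left(\frac{\pi\lambda_p}{\ln k}\right)^2. \tag{10}$$

Under these hypotheses the transfer matrices of $(\psi,\dot\psi)$ range over a compact set. After normalization, $\psi$, $1/\psi$ and $\dot\psi$ are therefore uniformly bounded.

To describe waves near the orbit, take coordinates $x$ along its $j$th chord and $y$ across it, centered at the midpoint. The beam

$$E_jg=(1-D_y^2)^{-1/4}\,e^{ikx\sqrt{1-D_y^2}}\,g(y)$$

solves $PE_jg=0$ and carries flux $\|g\|^2$. Rays crossing $x=0$ are labeled by $X=(y,\xi)$, where $\xi$ is the symbol of $D_y$. Let $\kappa$ be the return map of one such section, and put $\Lambda=e^{\lambda_pt_p}$ and $N=\ln k/\ln\Lambda$. In smooth coordinates $z_\pm$ whose axes are the unstable and stable manifolds,

$$|z_\pm\circ\kappa|=\Lambda^{\pm1}|z_\pm|\,[1+O(|X|)]. \tag{11}$$

We use three standard semiclassical facts [11,12]. Here $\mathrm{Op}$ denotes Weyl quantization with Planck constant $1/k$.

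(a) For bounded symbols varying on a scale $\epsilon\ge k^{-1/2+\delta}$, $\delta>0$, the product rule, Egorov's theorem and the sharp Gårding inequality hold with errors $O(1/k\epsilon^2)$. Operators with disjoint supports have product $O(k^{-\infty})$. We call $g$ localized in a set if $g=\mathrm{Op}(\chi)g+O(k^{-\infty})$ for such a symbol $\chi$ supported there.

(b) There is a unitary $U_j$, quantizing the ray map between consecutive sections near $X=0$, such that $E_jg+E_{j+1}U_jg$ obeys the Neumann condition for $g$ localized near $0$. Up to $O(1/k)$, the two terms have equal wall values, and $D_n$ acts on them as $\pm\cos\theta$. Replacing $U_j$ by a suitable $\mathcal R_j=U_j\mathrm{Op}[\rho(\theta)+O(1/k)]$ gives (4) instead. Both boundary conditions hold up to $O(k^{-\infty})$.

(c) Let $U$ be the product of the $U_j$ over a period. On functions localized in $|X|\le Ck^{-2/5}$, it equals the quantized linearization of $\kappa$, times a constant phase, up to $O(k^{-1/10})$. This follows by expanding the phase of its kernel to second order and applying Schur's test.

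To prove (10), we adapt the time-averaging construction of Refs. [5,6] to lossy reflections. Fix a small $\delta$ and set $\epsilon=k^{-1/2+\delta}$. Let $g_0$ be a normalized coherent state at $z_+=z_-=\epsilon$. Iterate $g_{j+1}=\mathcal R_jg_j/\rho_j$ forward and backward for $\lfloor(\frac12-2\delta)N\rfloor$ periods. The total duration is $T=(1-4\delta)\ln k/\lambda_p+O(1)$.

Apply (a) and (11) at each step, with resolution $k^{-\delta/2}\epsilon$. After $n\ge0$ periods the packet is localized where

$$|z_+|=\epsilon\Lambda^n[1+o(1)],\qquad|z_-|\le\epsilon[1+o(1)].$$

For negative times the roles of $z_\pm$ are exchanged. These sets are mutually disjoint and lie in $|X|\le Ck^{-\delta}$. Different passages are thus orthogonal up to $O(k^{-\infty})$, and $\|g_j\|=1+O(k^{-\delta}\ln k)$.

Count time from the first packet, and take

$$\phi=\psi\sin\frac{\pi\tau}{T},\qquad\tau(t)=\frac{1}{\langle\psi^{-2}\rangle_p}\int_0^t\psi^{-2}dt',\qquad0\le t\le T.$$

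Smooth $\phi$ on the scale $k^{-\delta/2}$ so that it is constant on each side of every reflection, keeping its values there. Put $u=\sum_j\phi E_jg_j$, each beam ending at the walls. By (b), $u$ obeys (4) after a correction of size $O(k^{-\infty})$.

We have $P(\phi E_jg_j)=(\dot\phi D_x-i\ddot\phi/2k)E_jg_j$. Beams on different chords are separated in position or direction, and their end pieces carry squared norm $O(k^{-\delta/2})$. By (5), each reflection contributes to $\gamma_b\langle u,Bu\rangle_\partial$ the amount

$$\gamma_b\beta(1+\sin^2\theta_j)\frac{(1+\rho_j)^2}{\cos\theta_j}\,\phi(t_j^-)^2=\gamma_b(1-\rho_j^2)\phi(t_j^-)^2.$$

It follows that $Q[u]=Q_p[\phi]$ and $\|u\|^2=\int\phi^2$, up to negative powers of $k$. With $G=\sin(\pi\tau/T)$,

$$\int\psi^2\dot G^2dt=\frac{\pi^2}{2T\langle\psi^{-2}\rangle_p},\qquad\int\psi^2G^2dt=\frac T2\langle\psi^2\rangle_p+O(1).$$

Inserting these in (9) and letting $\delta\to0$ proves (10).

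A matching lower bound must exclude every competing pattern, including random, bouncing-ball and whispering-gallery waves. Choose the length unit so that $L=2$. Suppose that the wall passes through $(\pm1,0)$, is smooth near these points, and satisfies

$$\mathbf r\cdot\mathbf n\ge c_0,\qquad1-r\ge c_0y^2 \tag{12}$$

everywhere, for some $c_0>0$. The container is then star-shaped and touches its circumscribed circle only at the ends of one diameter. Every stadium qualifies. The radii of curvature at the ends obey $R_\pm<1$. The diameter orbit, of period 4, is therefore unstable, with $\cosh4\lambda=2(2/R_+-1)(2/R_--1)-1$.

For this orbit (8) can be solved explicitly. Define $q\in(0,\pi/2)$, $h_0$ and $\alpha\in(0,\pi/4]$ by

$$q\tan q=\beta(\gamma_b+h_0),\qquad\gamma_b=h_0\cos2\alpha,\qquad q=h_0\sin2\alpha. \tag{13}$$

Then $h_0^2=\gamma_b^2+q^2$ and $\beta=\tan\alpha\tan q$. We take $q\le\frac12$. On each flight, $-1\le t\le1$, put $\psi=\cos(\alpha-qt)$. It satisfies $\psi(-1)=\rho\psi(1)$, where $\rho=\rho(0)$, and $\dot\psi+\gamma_b\psi=h_0\psi(-t)$. So it is a positive solution of (8), and by (9) it is the minimizer. Hence $q_p=q$ and

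$$m_p=m\equiv\frac{s\,(h_0+s\gamma_b)}{\gamma_b+h_0\cos2q},\qquad s=\frac{\sin2q}{2q}.$$

**Result III.** *Assume (12). There is $q_0>0$, depending only on the shape, such that for fixed $q\in(0,q_0]$, uniformly in $\gamma_b\ge0$,*

$$h_c^2=h_0^2+\frac{1+o(1)}{m}\left(\frac{\pi\lambda}{\ln k}\right)^2. \tag{14}$$

*For normalized critical patterns, $\int y^2|u|^2=O(\ln^{-2}k)$ and, weakly,*

$$|u|^2\to\mathrm{const}\times\left[1+\frac{\gamma_b}{h_0}\cos2qx\right]\delta(y). \tag{15}$$

*The profile (15) also holds for all growing modes when $h^2-h_0^2\to0$.*

The upper bound in (14) is Result II, because $\beta\gamma_b=\frac12q\tan q\,(1-\tan^2\alpha)$ is bounded. The rest of the proof has four steps. Constants never depend on $k$ or $\gamma_b$.

The first step shows that any departure from the diameter raises $Q$. Let $\|u\|=1$ and $Q[u]\le1$. Then $\|Pu\|\le1$, and (6) gives $\beta(1+\gamma_b)\|u\|_\partial^2\le3$. Since $\beta(1+\gamma_b)\ge q^2/2$, the wall norm $\|u\|_\partial$ is bounded. Integrating $\chi\bar uPu$ by parts gives, for any smooth $\chi$,

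$$\int\chi\,(|\mathbf Du|^2-|u|^2)=O(1/k). \tag{16}$$

Take a multiplier of Rellich–Morawetz type [13], $M=W-\mathbf V\cdot\mathbf D$, with smooth real coefficients. Integration by parts, with (4) and (16), yields

$$2\,\mathrm{Re}\langle Pu,Mu\rangle=\mathrm{Re}\int\left[\overline{D_iu}\,(\partial_iV_j)\,D_ju-\bar u\,\nabla W\cdot\mathbf Du\right]+\mathcal B[W,\mathbf V]+O(1/k), \tag{17}$$

$$\mathcal B[W,\mathbf V]=\oint\left\{\mathrm{Re}\,\overline{Bu}\,(Wu-V_\parallel D_\parallel u)+\tfrac12V_n\left(|D_\parallel u|^2-|u|^2-|Bu|^2\right)\right\}.$$

Completing the square in (6), we get

$$Q[u]-q^2=\|(P-M)u\|^2+\mathcal I+\mathcal B[\gamma_b+W,\mathbf V]+O(1/k), \tag{18}$$

where $\mathcal I$ is the area integral in (17) minus $\|Mu\|^2+q^2$.

We choose $M$ to equal $\dot\psi/\psi$ on the orbit. Split $\dot\psi/\psi=W(t)-V(t)$ into even and odd parts:

$$W=\frac{q\sin2\alpha}{\cos2\alpha+\cos2qt},\qquad V=\frac{q\sin2qt}{\cos2\alpha+\cos2qt}.$$

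These obey $V'=q^2+W^2+V^2$ and $W'=2WV$. In the container we use

$$W=W(r),\qquad\mathbf V=V(r)\,\hat{\mathbf r}+q^3\mathbf Z,\qquad\mathbf Z=(2xy^2,\,5y).$$

The distance of $u$ from the orbit is measured by $\mathcal E=\mathcal E_1+\mathcal E_2$, with

$$\mathcal E_1=\int\left(|D_yu|^2+y^2|D_xu|^2+y^2|u|^2\right),\qquad\mathcal E_2=\oint\left(|D_\parallel u|^2+y^2|u|^2\right).$$

In the next estimates we omit terms $O(1/k)$, and $C,c>0$ depend only on the shape. Note that $0<W\le Cq$, $q^2r\le V\le Cq^2r$ and $\beta\le\tan q$.

Without $\mathbf Z$, the integrand of $\mathcal I$ is

$$(W^2+q^2)(|\mathbf Du|^2-|u|^2)+\frac{V/r-W^2-q^2}{r^2}\,|xD_yu-yD_xu|^2.$$

The first term drops out by (16). The numerator in the second is $q^2$ times a smooth even function of $qr$ that vanishes at zero. That term therefore contributes $O(q^4)\mathcal E_1$.

The derivative of $q^3\mathbf Z$ adds $q^3$ times

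$$2y^2|D_xu|^2+4xy\,\mathrm{Re}\,\overline{D_yu}\,D_xu+5|D_yu|^2\ \ge\ y^2|D_xu|^2+|D_yu|^2.$$

By (16) with $\chi=y^2$, the right side integrates to at least $\mathcal E_1/2$. Also $|\mathbf Z\cdot\mathbf Du|\le C|y|(|yD_xu|+|D_yu|)$, so $\mathbf Z$ changes $\|Mu\|^2$ by $O(q^4)\mathcal E_1$. Thus $\mathcal I\ge(\frac12q^3-Cq^4)\mathcal E_1$.

On the wall, let $\varphi$ be the angle between $\mathbf r$ and $\mathbf n$. Then $\cos\varphi\ge c_0$ and $\tan\varphi=O(|y|)$. Without $\mathbf Z$ and $S$, the wall term of (18) is

$$\frac12\oint\left\{V\cos\varphi\,|D_\parallel u-\beta u\tan\varphi|^2+\left[2\beta(\gamma_b+W)-V\left(\cos\varphi+\frac{\beta^2}{\cos\varphi}\right)\right]|u|^2\right\}.$$

For $\beta^2\le c_0$, the square bracket is at least $2\beta(\gamma_b+W)-(1+\beta^2)V$. This function of $r$ vanishes at $r=1$ by (8), and its derivative is

$$4\beta WV-(1+\beta^2)(q^2+W^2+V^2)\le-q^2.$$

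The bracket is therefore at least $q^2(1-r)\ge c_0q^2y^2$. Since $V\cos\varphi\ge c_0q^2$, the whole expression is at least $cq^2\mathcal E_2$ for small $q$.

Next restore $S$. It obeys $\|Su\|_\partial+\|S^2u\|_\partial\le C\|D_\parallel u\|_\partial$. It commutes with Lipschitz functions up to $O(1/k)$, because its kernel has width $1/k$. The new terms are thus $\beta\langle Su,(\gamma_b+W)Su\rangle_\partial\ge0$ and $O(\beta q^2)\mathcal E_2$. Restoring $\mathbf Z$ costs $O(q^3)\mathcal E_2$, since $Z_n=O(y^2)$ and $Z_\parallel=O(|y|)$. For $q\le q_0$ small enough, (18) becomes

$$Q[u]-q^2\ \ge\ \|(P-M)u\|^2+cq^3\mathcal E-O(1/k). \tag{19}$$

From now on constants may depend on $q$. For a critical pattern, (10) and (19) give $\mathcal E+\|(P-M)u\|^2=O(N^{-2})$, which contains the stated bound on $\int y^2|u|^2$. By Result I, the same quantities tend to zero for growing modes with $h^2-h_0^2\to0$.

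The second step finds the profile. Write $u_\pm=(u\pm D_xu)/2$. Pass to a subsequence along which $\alpha$ and the measures $|u_\pm|^2d^2r$ converge. By (16) and $\mathcal E\to0$, the product $\mathrm{Re}\,\bar u_+u_-$ tends weakly to zero. The two limits then form a probability measure $\mu$ on the two flights of the orbit.

Let $\Gamma(t)$ be continuous and periodic, and smooth on each closed flight. Apply (17) to $\tilde W(x)-\tilde V(x)D_x$, where $\tilde W\mp\tilde V=\Gamma/\psi^2$ on the rightward and leftward flights respectively. The jump of $\psi$ gives $2\beta\tilde W=(1+\beta^2)\tilde V_n$ at both ends, so the wall term tends to zero. Using $Pu=Mu+o(1)$, we find

$$0=\int\left[\frac{d}{dt}\frac{\Gamma}{\psi^2}+2\frac{\dot\psi}{\psi}\frac{\Gamma}{\psi^2}\right]d\mu=\int\dot\Gamma\,\psi^{-2}d\mu.$$

Here $\dot\Gamma$ is any flightwise smooth function of zero mean. Hence $d\mu=\psi^2dt/(4\langle\psi^2\rangle_p)$. This proves (15), since $\psi(x)^2+\psi(-x)^2=1+\cos2\alpha\cos2qx$.

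The third step reduces a critical pattern to a function on the section $x=0$. Let $\zeta$ be a cutoff supported inside the container and equal to 1 near the origin. Let $\Pi$ be a cutoff to a small neighborhood of the direction $(1,0)$. Define

$$F(x)=(1-D_y^2)^{-1/4}e^{-ikx\sqrt{1-D_y^2}}\,[\Pi(\mathbf D)\zeta u](x,\cdot).$$

Since $\|P\zeta u\|\le C$, Plancherel's theorem gives $\int\|F'(x)\|^2dx\le C$. Moreover $\Pi(\mathbf D)\zeta u=\zeta u_++o(1)$. By the second step, $\|F(x)\|^2\to\psi(x)^2/(4\langle\psi^2\rangle_p)$ uniformly near $x=0$.

Let $\vartheta$ rise smoothly from 0 to 1 in a short interval $|x|<\ell$, and put $f=\int\dot\vartheta\,\psi^{-1}F\,dx$. Then

$$\|f\|^2=\frac1{4\langle\psi^2\rangle_p}+O(\ell^{1/2})+o(1),\qquad\|yf\|^2+\|D_yf\|^2=O(N^{-2}). \tag{20}$$

The second relation follows from $\mathcal E_1=O(N^{-2})$, on commuting $y$ and $D_y$ through the Fourier multipliers.

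Take any $g$ localized in $|X|<d$, with $d$ small. Follow it around the orbit with the test wave

$$\Phi=\phi E_0g+\phi E_1U_0g+\phi E_0Ug,\qquad\phi(t)=\frac{\vartheta(t)-\vartheta(t-4)}{\psi(t)}.$$

In the three terms, $t$ runs over $[-1,1]$, $[1,3]$ and $[3,5]$. Green's formula reads

$$\langle\Phi,(P-M)u\rangle=-\langle(P+M)\Phi,u\rangle+\tfrac12\langle(D_n+B)\Phi,u\rangle_\partial+O(1/k)\|g\|. \tag{21}$$

On each beam, $P+M$ replaces $\phi$ by $\dot\phi+\phi\dot\psi/\psi$, up to $O(1/k)$ and a symbol $O(y^2+\xi^2)$. The leading part of $\langle(P+M)\Phi,u\rangle$ is therefore $\langle g-Ug,f\rangle$.

By (b), the symbol in the wall term is $\phi_{\rm in}(\cos\theta+B)-\phi_{\rm out}(\cos\theta-B)$. It vanishes on the orbit, where $\phi_{\rm out}=\phi_{\rm in}/\rho$. It is $O(y^2+\sin^2\theta)$, because $|x|=1-O(y^2)$ on the end walls.

Each remainder thus contains two small factors. Move one of them ($y$, $D_y$ or $D_\parallel$) onto $u$, and bound the other by $Cd$. The remainders total at most $[Cd\,\mathcal E^{1/2}+O(k^{-1/2})]\|g\|$.

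Opposite beams are orthogonal in the strip $|x|\le1$ up to $O(1/k)$, and $\|\vartheta g+(1-\vartheta)Ug\|\le\|g\|$. Hence $\|\Phi\|^2\le4(1+Cd)\langle\psi^{-2}\rangle_p\|g\|^2$. Combining (19), (21) and the Cauchy–Schwarz inequality, we obtain

$$|\langle g-Ug,f\rangle|\le\eta\|g\|,\qquad\eta^2=4(1+Cd)\langle\psi^{-2}\rangle_p\,(h_c^2-h_0^2)+O(k^{-1/2}). \tag{22}$$

By (10), $\eta\le C/N$.

The last step shows that (20) and (22) force $\eta$ to be at least $\pi\|f\|/N$, to leading order. Again let $\epsilon=k^{-1/2+\delta}$. We use a logarithmic escape function, of the kind found in Refs. [7,14]:

$$\Theta=\frac{1}{2(1-\delta)\ln\Lambda}\,\ln\frac{z_+^2+\epsilon^2}{z_-^2+\epsilon^2}.$$

For $d$ small enough, (11) gives $0\le\Theta-\Theta\circ\kappa^{-1}\le C$ in $|X|<d$. The increment is at least 1 outside a core $|X|\le C_\delta\epsilon$. Also $|\Theta|\le(1-\delta)N/2$, and $\Theta=O(1)$ in the core.

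Put $b=\chi\,(\pi/N)\tan(\pi\Theta/N)$, where $\chi$ is supported in $|X|<d$ and equals 1 near the origin. Let $\chi_1(X/\epsilon)$, with $0\le\chi_1\le1$, be a cutoff equal to 1 on the core. Taylor's formula and $\tan'=1+\tan^2$ give

$$b-b\circ\kappa^{-1}-b^2\ \ge\ \frac{\pi^2}{N^2}\left[1-\chi_1(X/\epsilon)\right]-\frac CN\frac{|X|^2}{1+|X|^2}-\frac C{N^3}. \tag{23}$$

Set $A=\mathrm{Op}(b)$ and $e=f-U^*f$. By (22), $|\langle Af,e\rangle|\le\eta\|Af\|$ and $|\langle e,Ae\rangle|\le\eta^2\|A\|=O(N^{-3})$. Therefore

$$\langle f,(A-UAU^*-A^2)f\rangle=2\,\mathrm{Re}\langle Af,e\rangle-\|Af\|^2-\langle e,Ae\rangle\le\eta^2+O(N^{-3}).$$

Applying (a) to (23) and using (20), we arrive at

$$\frac{\pi^2}{N^2}\left(\|f\|^2-\langle g_*,f\rangle\right)\le\eta^2+O(N^{-3}),\qquad g_*=\mathrm{Op}[\chi_1(X/\epsilon)]f. \tag{24}$$

It remains to bound the weight $\langle g_*,f\rangle$ of the core. Choose linear canonical coordinates in which the linearized map is a dilation by $\Lambda$. There $\|g_*\|_{L^1}\le C\epsilon^{1/2}$ and $\|g_*\|_{L^\infty}\le C(k\epsilon)^{1/2}$. For $\delta\le1/20$ and $0\le n\le N/20$, fact (c) applies at every step and gives

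$$|\langle g_*,U^ng_*\rangle|\le Ck^\delta\Lambda^{-n/2}+o(1).$$

Let $n_0=\lceil3\delta N\rceil$ and $J=\lceil\delta^{-2/3}\rceil$, so that $Jn_0\le N/20$ for small $\delta$. The states $U^{jn_0}g_*$, $1\le j\le J$, are asymptotically orthogonal. Their average $\tilde g$ thus has norm at most $CJ^{-1/2}+o(1)$. Summing (22) over successive periods gives $|\langle\tilde g-g_*,f\rangle|\le CJn_0\eta$. In these last two bounds $C$ is independent of $\delta$, so

$$|\langle g_*,f\rangle|\le C\delta^{1/3}+o(1).$$

Insert this, (20) and (22) in (24). Let $k\to\infty$, then $d\to0$, and then $\delta,\ell\to0$. The outcome is

$$h_c^2-h_0^2\ge\frac{[1-o(1)]\,\pi^2}{16\,mN^2}.$$

Since $4N=\ln k/\lambda$, this is the lower bound in (14). The argument applies along any sequence of values of $\gamma_b$, which gives the uniformity and completes the proof.

Several conclusions differ from those drawn from (1). That formula overestimates the threshold of the diameter scar by at least $\lambda/2$ in the limit. No Bohr–Sommerfeld resonance is needed, since (14) holds along all values of $k$. For weak wall loss, (1) favors the bouncing-ball orbits of the stadium, which have $\lambda_p=0$, over the diameter. By Result III the diameter is excited first at sufficiently short wavelengths, for any fixed $q\le q_0$.

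The uniformity in $\gamma_b$ covers both wall-dominated and bulk-dominated damping. It also covers purely viscous losses, $\gamma_b=\nu k^2$ and $4\beta v=(2\nu\omega)^{1/2}$, with $\nu$ chosen to keep $q$ fixed. In that case $\gamma_bL/v$ grows like $(kL)^{1/3}$. Complete scarring at onset therefore does not require the condition of Ref. [3] that a free wave cross the container before it decays.

In the experiment, the longitudinal scar was the most frequent pattern, and the last to survive when the wall loss was raised [2]. This agrees qualitatively with (15), but (14) is not a quantitative prediction for that apparatus. There $kL\approx100$ and $\lambda\approx10\ \mathrm{s}^{-1}$, so the logarithmic term is not small. We have not evaluated $q_0$. Condition (4) reproduces the loss per reflection of Ref. [3], but not the reflection phase of a pinned contact line. Nonlinear saturation is not treated.

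In summary, the Faraday threshold of the model (3), (4) is the smallest singular value of the damped wave operator. Each unstable non-grazing orbit bounds it through (10). In stadium-like containers with weak wall loss the diameter attains this bound, including the coefficient of the logarithmic term, and the critical pattern is asymptotically a pure scar with profile (15).

---

[1] E. J. Heller, Phys. Rev. Lett. **53**, 1515 (1984).

[2] A. Kudrolli, M. C. Abraham and J. P. Gollub, Phys. Rev. E **63**, 026208 (2001).

[3] O. Agam and B. L. Altshuler, arXiv:cond-mat/0004190; Physica A **302**, 310 (2001).

[4] N. Katz and O. Agam, arXiv:0903.0968.

[5] E. G. Vergini and D. Schneider, J. Phys. A **38**, 587 (2005).

[6] S. Eswarathasan and S. Nonnenmacher, arXiv:1507.08371.

[7] N. Burq and M. Zworski, J. Amer. Math. Soc. **17**, 443 (2004); H. Christianson, arXiv:math/0602069.

[8] D. Baskin, E. A. Spence and J. Wunsch, arXiv:1504.01037.

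[9] J. Galkowski, E. A. Spence and J. Wunsch, arXiv:1810.13426.

[10] E. Prodan, S. R. Garcia and M. Putinar, arXiv:math-ph/0501022.

[11] M. Zworski, *Semiclassical Analysis* (AMS, 2012), Chaps. 4, 10 and 11; S. Dyatlov and C. Guillarmou, Ann. Sci. Éc. Norm. Supér. **47**, 371 (2014), Sec. 3.

[12] M. E. Taylor, *Pseudodifferential Operators* (Princeton, 1981), Chap. IX.

[13] C. S. Morawetz and D. Ludwig, Comm. Pure Appl. Math. **21**, 187 (1968).

[14] J. Sjöstrand and M. Zworski, Duke Math. J. **137**, 381 (2007).
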